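\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\kk}{\Bbbk}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\clB}{\mathbf{B}}
\newcommand{\clC}{\mathbf{C}}
\newcommand{\clG}{\mathbf{G}}
\newcommand{\clH}{\mathbf{H}}
\newcommand{\clT}{\mathbf{T}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
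\DeclareMathOperator{\adj}{adj}

\begin{document}

\title{Trimming and the realization of local rings of codepth 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a regular local ring of dimension $3$. For every $r$ we determine the Betti numbers and dimensions of the non-Gorenstein quotients of $Q$ whose Koszul homology algebra is of class $\clG(r)$. We do the same for the classes $\clB$, $\clT$, and $\clH(p,q)$. The answer does not depend on $Q$, and it settles Avramov's realizability question for local rings of embedding codepth $3$, Cohen--Macaulay or not.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a local ring of embedding codepth $3$. Its completion is $Q/\fa$, where $(Q,\n,\kk)$ is regular and $\fa\subseteq\n^2$, and it has a minimal free resolution
\[
0\to Q^n\to Q^{m+n-1}\to Q^m\to Q .
\]
Set $h=\dim R-\operatorname{depth}R$. Weyman \cite{We} and Avramov, Kustin, and Miller \cite{AKM} showed that the Koszul homology algebra of $R$ belongs to one of the classes $\clC(3)$, $\clB$, $\clT$, $\clG(r)$, and $\clH(p,q)$; see (\ref{class}). Avramov \cite[Question 3.8]{Av} asked which triples $(h,m,n)$ occur in each class. For Gorenstein rings the answer is classical: one has $h=0$, $n=1$, and $m\ge3$ odd, and the class is $\clC(3)$ for $m=3$ and $\clG(m)$ otherwise.

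The first non-Gorenstein rings of class $\clG(r)$ are due to Christensen and Veliche \cite{CV}. By trimming Gorenstein ideals, Christensen, Veliche, and Weyman \cite{CVW1} realized $(h,m,n)=(0,r+3,2)$ for every $r\ge 3$. VandeBogert \cite{Va} obtained rings of arbitrarily large type, and Ferraro and Hardesty \cite{FH} realized further triples. Here is the complete list.

\begin{thm}\label{thmG}
Let $r\ge2$. A non-Gorenstein ring of class $\clG(r)$ with invariants $(h,m,n)$ exists if and only if one of the following holds.
\begin{itemize}
\item $h=0$, $n=2$, and either $r\le m-5$ or $r=m-3\ge3$.
\item $h=0$, $n\ge3$, and $r\le m-4$.
\item $h=1$, $n=1$, $m\ge5$, and $r\le m-2$.
\item $h=1$, $n\ge2$, and $r\le m-3$.
\end{itemize}
In that case every regular local ring of dimension $3$ has such a quotient.
\end{thm}

The second theorem answers the rest of Avramov's question.

\begin{thm}\label{thmH}
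Let $m\ge3$ and $n\ge1$. A ring of class $\clB$, $\clT$, or $\clH(p,q)$ with invariants $(h,m,n)$ exists precisely in the cases below, and then every regular local ring of dimension $3$ has such a quotient.
\begin{enumerate}
\item[(a)] Class $\clB$:
\begin{itemize}
\item $h=0$, and either $n=2$ with $m\ge5$ odd, or $n\ge3$ with $m\ge6$;
\item $h=1$, and either $(m,n)=(4,1)$ or $m\ge5$.
\end{itemize}
\item[(b)] Class $\clT$:
\begin{itemize}
\item $h=0$, and either $m=4$ with $n\ge3$ odd, or $m\ge5$ with $n\ge4$;
\item $h=1$, and either $(m,n)=(3,2)$ or $n\ge3$.
\end{itemize}
\item[(c)] Class $\clH(p,q)$: one has $p\le m-1$ and $q\le n$, and with
\[
a=m-2-q\qquad\text{and}\qquad b=n+1-p
\]
one of the following holds:
\begin{itemize}
\item $h\le1$, $n\ge2-h$, and $a=b=0$;
\item $h=0$, $n\ge2$, and $a,b\ge2$, where $a$ and $b$ are both even if one of them is $2$; moreover, $p=3$ if $m=4$, and $q=2$ if $(n,p)=(2,1)$;
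\item $h=1$ and $a,b\ge1$;
\item $h=2$ and $p=q=0$.
\end{itemize}
\end{enumerate}
\end{thm}

Parts of these statements are known. Most restrictions in Theorem \ref{thmH} come from \cite{Av,Br,CVW2}; see Proposition \ref{known}. The bounds for $h=0$ in Theorem \ref{thmG} were conjectured in \cite{CVW2} and verified for certain trimmed ideals in \cite{FH}. Guerrieri, Ni, and Weyman \cite[Section 6.2]{GNW}, who work in characteristic zero with methods from representation theory, give a positive answer to that conjecture; the proof below is elementary and free of assumptions on the characteristic. For $h=0$, Hardesty \cite{Ha} realized the classes $\clB$ and $\clT$ and the boundary cases of $\clH(p,q)$. The main new points here are the realization of the entire lists for $\clG(r)$ and $\clH(p,q)$, and the complete answer for $h=1$, which involves new restrictions.

The rings are obtained as follows. In \cite{CVW1} a Gorenstein ideal $\fg$ is replaced by the kernel of a surjection $\fg\to\kk$. We allow a surjection onto any module $M$. In dimension $3$ every non-Gorenstein ring of class $\clG(r)$ arises this way; compare \cite{Va} for certain compressed rings. One can then keep $M$ and change $\fg$. A small $\fg$ gives the restrictions in Section~2, and a large one gives the examples in Section~3. Most rings of class $\clH(p,q)$ come from Bourbaki sequences over hypersurfaces; they are constructed in Section~4.

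\section{Local rings}

Let $(Q,\n,\kk)$ be a regular local ring. For a finitely generated $Q$-module $M$ write $\Tor(M)=\Tor^Q_*(M,\kk)$ and $\beta_i(M)=\rank_\kk\Tor_i(M)$. Let $\fa\ne0$ be a proper ideal with $\pd Q/\fa\le3$ and set $A=\Tor(Q/\fa)$. The \emph{format} of $\fa$ is the pair $(m,n)=(\rank A_1,\rank A_3)$. For $n\ge1$ one has $h=3-\grade\fa$.

The results quoted in (\ref{class}) and (\ref{known}) do not require $\fa\subseteq\n^2$. Indeed, adjoining square roots of a regular system of parameters is a flat extension of regular local rings that achieves this inclusion and preserves $A$ and the grade.

\begin{ipg}\label{class}
\textbf{Classification.} Assume $n\ge1$. The minimal free resolution of $Q/\fa$ is an associative graded-commutative DG algebra \cite{BE}. By \cite{AKM} there are bases $\{e_i\}$, $\{f_i\}$, $\{g_i\}$ of $A_1$, $A_2$, $A_3$ whose non-zero products are, up to graded commutativity, given by one row of the next table.
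\[
\begin{array}{l|l|l}
\text{Class}&\text{Products}&\text{Non-zero profiles}\\ \hline
\clC(3)&\text{exterior algebra on }e_1,e_2,e_3&(2,1)\\
\clT&e_1e_2=f_3,\ e_2e_3=f_1,\ e_3e_1=f_2&(2,0)\\
\clB&e_1e_2=f_3,\ e_1f_1=e_2f_2=g_1&(1,1)\\
\clG(r),\ r\ge2&e_if_i=g_1\ (i\le r)&(0,1)\\
\clH(p,q)&e_{p+1}e_i=f_i\ (i\le p),\ e_{p+1}f_{p+i}=g_i\ (i\le q)&(p,q),\ (1,0)
\end{array}
\]
The \emph{profile} of $e\in A_1$ is the pair $(\rank eA_1,\rank eA_2)$; the last column lists its possible values other than $(0,0)$. In class $\clH(p,q)$ every element that involves $e_{p+1}$ has profile $(p,q)$. The other elements have profile $(1,0)$ or $(0,0)$, and any two of them multiply to zero.

The \emph{pairing rank} of a linear form $\gamma$ on $A_3$ is the rank of the bilinear form $(e,f)\mapsto\gamma(ef)$ on $A_1\times A_2$. If it is not zero, then it is $1$ in class $\clH$, it is $2$ in class $\clB$, it is $3$ in class $\clC(3)$, and it is $r$ in class $\clG(r)$. In class $\clT$ it is zero. For class $\clB$ we set $r=2$.
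\end{ipg}

The next result collects known restrictions. Part (a) is in \cite[3.1, 3.5, 3.6]{Av}, part (b) in \cite[3.1, 3.4.2]{Av}, part (c) in \cite[4.5]{Br}, and parts (d) and (e) in \cite[4.5, 3.1(e), 1.1]{CVW2}.

\begin{prp}\label{known}
Assume that $n\ge1$ and $\fa$ is not Gorenstein. For class $\clH(p,q)$ let $a$ and $b$ be as in Theorem \ref{thmH}.
\begin{enumerate}
\item[(a)] One has $m\ge3$, $n\ge2-h$, and $h\le2$, with $h=2$ only in class $\clH(0,0)$. In class $\clT$ one has $n\ge2$. In the classes $\clB$ and $\clG(r)$ one has $r\le m-2$. In class $\clH(p,q)$ one has $a=b=0$ or $a,b\ge1$.
\item[(b)] If $h=0$, then $m\ge4$. If also $m=4$, then the class is $\clH(3,2)$ for $n=2$, it is $\clT$ for odd $n$, and it is $\clH(3,0)$ for even $n\ge4$.
\item[(c)] If $h=0$, $n=2$, $m\ge5$, and $A_1A_1\ne0$, then the class is $\clB$ for odd $m$ and $\clH(1,2)$ for even $m$.
\item[(d)] Let $h=0$. For $m=5$ the class is not $\clG(r)$, and it is $\clB$ only if $n=2$. For $m\ge5$ the class is $\clT$ only if $n\ge4$.
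\item[(e)] If $h=0$ and the class is $\clH(p,q)$ with $(a,b)\ne(0,0)$, then $a,b\ge2$, and both are even if one of them is $2$.\qed
\end{enumerate}
\end{prp}

By an \emph{extension} of $Q$ we mean a ring $Q[X]_{(\n,X)}$, where $X$ is a finite set of indeterminates. Passage to an extension preserves Tor algebras and grades, and one can also go back.

\begin{lem}\label{special}
Assume $\dim Q=3$. Let $\fa'$ be a proper ideal in an extension $Q'$ with $\pd Q'/\fa'\le3$. There is an ideal of $Q$ with the same grade and Tor algebra as $\fa'$.
\end{lem}

\begin{proof}
The associated primes of $Q'/\fa'$ have height at most $3$, so only $\n Q'$ can be one that contains $\n$. Choose $y\in\n$ outside all the others. The elements $X_1-y^i$ for $i\ge1$ are not in $\n Q'$. Each of the other associated primes contains at most one of them, as the difference of two is a unit times a power of $y$. Thus some $X_1-y^i$ is regular on $Q'/\fa'$. Reduction modulo this element removes one indeterminate and preserves the Tor algebra and the codimension. Now iterate.
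\end{proof}

\begin{ipg}\label{trim}
\textbf{Trimming.} Consider an alternating matrix with entries in $\n$,
\[
V=\begin{bmatrix}U&B\\-B^T&C\end{bmatrix},
\]
where $U$ has size $t\ge1$, the block $C$ has size $w$, and $t+w\ge3$ is odd. Assume that the ideal $\fg$ of sub-maximal Pfaffians has grade $3$. By \cite[Theorem 2.1]{BE} the ideal $\fg$ is Gorenstein, $V$ is the middle map in a self-dual minimal free resolution of $Q/\fg$, and every grade $3$ Gorenstein ideal comes from an alternating matrix in this way.

Let $L\subseteq\n Q^t$ be a submodule that contains the columns of $[\,U\ B\,]$, and set $M=Q^t/L$. Projection on the first $t$ coordinates induces a surjection $\fg\cong\Coker V\to M$; let $\fa$ be its kernel. Set $H=\Tor(M)$, $A=\Tor(Q/\fa)$, and $G=\Tor(Q/\fg)$. As in the proof of \cite[Theorem 2.4]{CVW1}, the sequence $0\to M\to Q/\fa\to Q/\fg\to0$ yields an exact sequence
\begin{equation}\label{les}
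\cdots\to H_i\xrightarrow{\ \iota\ }A_i\xrightarrow{\ \pi_i\ }G_i\xrightarrow{\ \theta_i\ }H_{i-1}\to\cdots
\end{equation}
Here $\pi$ is a morphism of algebras, and $\iota$ and $\theta$ are $A$-linear up to sign. As $G_3\cong\kk$, we view $\pi_3$ as a linear form. Let $d$ be the rank of the vector space $\bar L=L/(\n L+\im U)$, let $j$ be the rank of the subspace spanned by the columns of $B$, and set $\rho=w-j$.
\end{ipg}

\begin{lem}\label{count}
In the notation from \textup{(\ref{trim})} assume $\pd M\le3$. One has $\pd Q/\fa\le3$, $\grade\fa=\grade M$, and $m=d+\rho$, and $\pi_3$ has pairing rank $\rho$. If $\pi_3\ne0$, in particular if $\rho\ge1$, then $n=\beta_3(M)+1$; otherwise $n=\beta_3(M)$.
\end{lem}

\begin{proof}
The assertions about projective dimension, grade, and $n$ follow from the two exact sequences in (\ref{trim}). Identify $G_1$ and $G_2$ with $\kk^t\oplus\kk^w$ by way of the Pfaffian resolution. Up to a non-zero scalar, the product $G_1\times G_2\to G_3$ is the standard pairing. Indeed, multiplication and self-duality both give morphisms from the resolution to its dual that lift the identity of $Q/\fg$; they are homotopic and hence agree modulo $\n$.

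The map $\theta_1$ is the projection on $H_0=\kk^t$, so $\im\pi_1=\kk^w$. Up to sign, $\theta_2$ maps the basis vectors to the classes of the columns of $[\,U\ B\,]$ in $H_1=L/\n L$. Its cokernel has rank $d-j$, whence $m=w+d-j=d+\rho$. The pairing rank of $\pi_3$ is the rank of the projection of $\im\pi_2=\Ker\theta_2$ to $\kk^w$. The image of this projection is the kernel of $B\colon\kk^w\to\bar L$, which has rank $\rho$.
\end{proof}

The next lemma supplies Gorenstein ideals that map onto a given module.

\begin{lem}\label{generic}
Let $U$ be an alternating $t\times t$ matrix and $B$ a $t\times w$ matrix, both with entries in $\n$, where $t+w\ge3$ is odd. Assume that $\Coker[\,U\ B\,]$ is zero at primes of height at most $1$ and cyclic at primes of height $2$. If $C$ is a generic alternating $w\times w$ matrix, then the sub-maximal Pfaffians of $V$ generate an ideal of grade $3$ in the extension $Q[C]_{(\n,C)}$.
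\end{lem}

\begin{proof}
The grade is at most $3$ by \cite{BE}. Let $\fP\subset Q[C]$ be a prime of height at most $2$ and set $\fp=\fP\cap Q$. We must show that $V$ has corank $1$ over the residue field $K$ of $\fP$.

View $V$ as an alternating form on $K^t\oplus K^w$ with radical $Z$. The space $W=(K^t)^\perp=\Ker[\,U\ B\,]$ is defined over the residue field $\kappa$ of $\fp$. The rank $i$ of $Z\cap K^t$ is the number of generators of $\Coker[\,U\ B\,]_\fp$. The form restricted to $W$ has radical $W\cap(K^t+Z)=(W\cap K^t)+Z$. Thus, if $C'$ is the matrix of the form on a complement of $W\cap K^t$ in $W$, then one has
\[
\corank V=i+\corank C' .
\]
Choose the complement over $\kappa$. It projects injectively to $K^w$, so after an affine change of variables in $\kappa[C]$ the matrix $C'$ is generic alternating.

Notice that $\corank V$ is odd. If $i=0$, then $C'$ has odd size. Its sub-maximal Pfaffians lie in no prime of height at most $2$, so $\corank C'=1$. Otherwise $i=1$ and $\fp$ has height $2$, so $\fP\kappa[C]=0$. In this case $C'$ has even size and is invertible over $K$.
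\end{proof}

\begin{thm}\label{bounds}
Let $\fa$ be of class $\clB$ or $\clG(r)$ and not Gorenstein.
\begin{enumerate}
\item[(a)] If $r=m-2$, then $h=1$ and $n=1$.
\item[(b)] If $h=0$ and $r=m-3$, then $n=2$.
\item[(c)] If $h=0$ and $r=m-4$, then $n\ge3$.
\end{enumerate}
\end{thm}

\begin{proof}
After reduction modulo elements of $\n\setminus\n^2$ that are regular on $Q/\fa$, one has $\dim Q=3$, and $A_3$ is the socle of $Q/\fa$. Let $s\in Q$ represent $g_1$, and choose $N$ with $s\notin\fa+\n^N$. Let $\fg$ be maximal among the ideals that contain $\fa+\n^N$ but not $s$. The socle of $Q/\fg$ is spanned by $s$, so $\fg$ is Gorenstein of grade $3$, and $M=\fg/\fa$ is not zero.

Choose minimal generators of $\fg$ such that the first $t$ minimally generate $M$ and the others lie in $\fa$. A change of generators replaces the alternating presentation matrix by a congruent one, so we are in the situation of (\ref{trim}). As $\pi_3(g_1)\ne0$, Lemma \ref{count} yields
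\[
\rho=r,\qquad d=m-r,\qquad n=\beta_3(M)+1 .
\]

Keep $U$ and $L$. Replace $B$ by a matrix $B'$ made of $d$ columns that lift a basis of $\bar L$ and $\rho'\in\{0,1\}$ zero columns, where $t+d+\rho'$ is odd. One has $\Coker[\,U\ B'\,]=M$. Off the maximal ideal, $M$ agrees with $Q/\fa$, and $\grade\fa\ge2$ holds by Proposition \ref{known}(a). Thus Lemma \ref{generic} applies, and trimming gives an ideal $\fa'$ in an extension of $Q$. It has the same grade as $\fa$ and format $(d+\rho',n')$ with $n-1\le n'\le n$. If $\rho'=1$, then $n'=n$, and by (\ref{class}) the ideal $\fa'$ is of class $\clH(p,q)$ with $q\ge1$.

(a): Here $d=2$. If $\rho'=0$, then $\fa'$ is a complete intersection of grade $2$, so $n'=0$ and $n=1$. If $\rho'=1$, then $\fa'$ has $a=1-q\le0$. This forces $a=b=0$, so $n=p-1\le1$. In both cases $n=1$, and hence $h=1$.

(b): Here $d=3$ and $n\ge2$. If $\rho'=0$, then $\fa'$ is a complete intersection, so $n'=1$ and $n=2$. If $\rho'=1$, then $n'=2$ by Proposition \ref{known}(b).

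(c): Here $d=4$. Suppose $n=2$, so that $\beta_3(M)=1$. If $\rho'=0$, then $\fa'$ has four generators and is not Gorenstein. Thus $n'=2$, the form $\pi_3$ for $\fa'$ is non-zero, and the class is $\clH(3,2)$. In that class products span $A_3$, so $\pi_3$ has positive pairing rank, contrary to $\rho'=0$. If $\rho'=1$, then $\fa'$ has format $(5,2)$, and $p=0$ holds by Proposition \ref{known}(c). Now $b=3$ and $a\le2$, which contradicts Proposition \ref{known}(e).
\end{proof}

Two more restrictions are needed.

\begin{prp}\label{small}
\textup{(a)} No ideal of class $\clG(2)$ has format $(4,1)$.

\textup{(b)} An ideal of class $\clT$ with $n=2$ has $m=3$.
\end{prp}

\begin{proof}
Let $\fa$ be of class $\clG(2)$ or $\clT$, and let $F$ be the minimal DG algebra resolution of $Q/\fa$. Lift the basis $\{e_i\}$ from (\ref{class}) to $F_1$ and set $x_i=\partial e_i$. As $\grade\fa\ge2$, one can by prime avoidance change $e_2$ by an element of $\n F_1$ so that $x_1,x_2$ is a regular sequence.

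(a): Suppose that $\fa$ is of class $\clG(2)$ and format $(4,1)$, and write $F_3=Qg$. Choose $f_1,f_2\in F_2$ with $e_if_l=\delta_{il}g$ for $i,l\le2$. Let $E'\subset F_1$ be the annihilator of $f_1,f_2$ and $F'\subset F_2$ the annihilator of $e_1,e_2$. These modules are free of rank $2$ and complementary to $Qe_1+Qe_2$ and $Qf_1+Qf_2$.

The form $(f,f')\mapsto(\partial f)f'$ on $F_2$ is alternating, as $\partial((\partial f)f)=0$ and $\partial_3$ is injective. The non-zero element $e_1e_2$ of $F'$ is orthogonal to $F'$. Since $F'$ has rank $2$, the form vanishes on $F'$. The Leibniz rule gives $e\,\partial g=(\partial e)g$ for $e\in F_1$, so $\partial g-x_1f_1-x_2f_2$ is in $F'$. For $f\in F'$ write $\partial f=y_1e_1+y_2e_2+e'$ with $e'\in E'$. One gets
\[
0=(\partial f)(\partial g)=(y_1x_1+y_2x_2)g .
\]
Thus $y_1e_1+y_2e_2$ is a multiple of $\partial(e_1e_2)$, and $e'$ is a cycle. The cycles in $E'$ are the relations on two elements of a factorial ring, so they form a cyclic module. As $e_1e_2\in\n F_2$, the image of $\partial F'$ in $\partial F_2/\n\,\partial F_2\cong A_2$ has rank at most $1$. This is absurd, since $F'$ is a summand of rank $2$.

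(b): Suppose that $\fa$ is of class $\clT$ with $n=2$ and $m\ge4$. Extend $e_2e_3,e_3e_1,e_1e_2$ to a basis of $F_2$, and write
\[
\partial_3=\begin{bmatrix}Y\\X\end{bmatrix}\qquad\text{and}\qquad
\partial_2=\begin{bmatrix}K&Z\\0&D\end{bmatrix}.
\]
Here $Y$ is a $3\times2$ matrix with columns $Y_1,Y_2$, the matrix $D$ is $(m-3)\times(m-2)$, and $K$ is, up to sign, the cross product with $x=(x_1,x_2,x_3)^T$. The element $e_1e_2e_3$ is a vector $v=(v_1,v_2)^T$ in $\n F_3$ with $Yv=x$ and $Xv=0$.

If $Xv'=0$, then $KYv'=0$. As $x_1,x_2$ is regular, $Yv'$ is a multiple of $x$, and injectivity of $\partial_3$ yields $v'\in Qv$. Thus $\Ker X=Qv$. It follows that $v_1$ and $v_2$ are coprime and $X=u\,(v_2,-v_1)$ for some column $u$. One has $KY=\pm(Y_1\times Y_2)(v_2,-v_1)$, so $\partial_2\partial_3=0$ gives $Du=0$ and $Zu=\pm Y_1\times Y_2$. Consequently, the ideal of minors $I_2(\partial_3)$ is contained in $I_1(u)$.

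The module $\Coker D=\fa/(x_1,x_2,x_3)$ is non-zero and annihilated by $x_1,x_2$, so $I_{m-3}(D)$ has grade $2$. By the Hilbert--Burch Theorem, the vector of signed maximal minors generates $\Ker D$. Hence $I_2(\partial_3)\subseteq I_1(u)\subseteq I_{m-3}(D)$. This contradicts the inequality $\grade I_2(\partial_3)\ge3$ from \cite{BE73}.
\end{proof}

Proposition \ref{known}, Theorem \ref{bounds}, and Proposition \ref{small} prove that the conditions in Theorems \ref{thmG} and \ref{thmH} are necessary; the inequalities $p\le m-1$ and $q\le n$ are visible in (\ref{class}).

\section{Families of rings of class $\clG(r)$}

\begin{ipg}\label{setup}
Fix a regular local ring $Q_0$ with regular system of parameters $x,y,z$. The ideals $(z^2)+(x,y)^n$ for $n\ge2$ and $(z^2)+x(x,y)^n$ for $n\ge1$ have format $(n+2,n)$, and the class of $z^2$ has profile $(n+1,n)$. They realize the case $a=b=0$ of Theorem \ref{thmH}(c).

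In all other cases it suffices to find an ideal of the right grade, format, and class in an extension of $Q_0$. Indeed, Lemma \ref{special} then provides one in $Q_0$. If it contained an element $\ell\notin(x,y,z)^2$, then its Tor algebra would be the tensor product of an exterior algebra on the class of $\ell$ and a Tor algebra over $Q_0/(\ell)$. That gives $m=n+2$ and an element of profile $(n+1,n)$, so the class would be $\clC(3)$, or $\clH(p,q)$ with $a=b=0$.

From now on $Q$ denotes an extension of $Q_0$, which we enlarge as needed. Generic Pfaffians give grade $3$ ideals of format $(m,1)$ for all odd $m\ge3$.
\end{ipg}

\begin{ipg}\label{constr}
\textbf{Construction.} Let $M$ be a module with $\pd M\le3$ that has grade $3$, or is cyclic and has grade $2$. Let $\varphi\colon Q^d\to Q^t$ be a minimal presentation. Choose integers $0\le j\le d$ and $\rho\ge0$ such that
\[
w=j+\rho=t-1+2c\qquad\text{for an integer }c\ge1 .
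\]
Let $E$ be the $d\times w$ matrix with $1$ in the first $j$ diagonal positions and $0$ elsewhere. Adjoin a generic $d\times w$ matrix $Y$ to $Q$, and set $B=\varphi(E+Y)$ and $U=0$.

Lemma \ref{generic} applies. Indeed, over a prime outside the support of $M$ the map $\varphi$ is surjective, so $B$ is a generic $t\times w$ matrix after a change of variables. As $w>t$, its cokernel is zero in codimension at most $1$ and cyclic in codimension $2$. Any other prime of height at most $2$ has height $2$, and it occurs only if $t=1$.

Let $\fa(M;j,\rho)$ be the ideal given by (\ref{trim}) with $C$ generic and $L=\im\varphi$. The numbers $d$, $j$, and $\rho$ agree with those in (\ref{trim}).

Grade $Q[C]$ by the degree in $C$; we call this the \emph{weight}. The first $t$ Pfaffians of $V$ have weight $c$, and the others have weight $c-1$. The sequence \eqref{les} is homogeneous. In it $H$ is concentrated in weight $c$, the spaces $G_1$ and $G_2$ in weights $c-1$ and $c$, and $G_3$ in weight $2c-1$.

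For $M=Q/\fb$ the row $\varphi$ is any list of minimal generators of $\fb$. We write $v_1,\dots,v_j$ for the classes in $H_1$ of the first $j$; they can be any linearly independent elements. The entries of $B$ have classes $v_1,\dots,v_j,0,\dots,0$, and $A$ acts on $H$ through the morphism of algebras $A\to H$ induced by the inclusion $\fa\subseteq\fb$.
\end{ipg}

\begin{lem}\label{large}
Assume that $c\ge3$, or that $c=2$ and $M=Q/\fb$ with $v_iv_l=0$ for all $i,l\le j$. The ideal $\fa(M;j,\rho)$ has format $(d+\rho,\beta_3(M)+1)$. It is of class $\clH(0,\rho)$ for $\rho\le1$ and of class $\clG(\rho)$ for $\rho\ge2$.
\end{lem}

\begin{proof}
As $2c-1\ne c$, one has $\theta_3=0$, so Lemma \ref{count} gives the format. By that lemma it remains to show that $A_1A_1=0$ and that $\pi_3$ is injective on $A_1A_2$. The spaces $A_1$ and $A_2$ live in weights $c-1$ and $c$. The space $A_3$ lives in weights $c$ and $2c-1$, and $\pi_3$ is injective in weight $2c-1$. Products have weight at least $2c-2$, which settles the case $c\ge3$.

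For $c=2$ we must show that elements of weight $1$ multiply to zero. Apply (\ref{trim}) with a row $Z$ of four new indeterminates of weight $0$ in place of $B$, and with $L=(Z)$. Denote the resulting spaces by $\tilde H$, $\tilde A$, and $\tilde G$. The substitution $Z\mapsto B$ induces morphisms of algebras from these to $H$, $A$, and $G$, compatible with \eqref{les}. The map $\tilde G\to G$ is bijective, so $\tilde A\to A$ is bijective in weight $1$.

A product of two elements of weight $1$ in $\tilde A$ vanishes in $\tilde G$, because $\tilde G$ is of class $\clG(5)$ and $\tilde G_3$ has weight $3$. It therefore comes from $\tilde H_{\ge2}$. Now $\tilde H$ is the exterior algebra on the classes of the entries of $Z$, so $\tilde H_{\ge2}\to H$ is zero by the assumption on the $v_i$.
\end{proof}

For $t=c=1$ the construction is a basic double link.

\begin{lem}\label{double}
Let $M=Q/\fb$, where $\fb$ has format $(\mu,\tau)$.
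\begin{enumerate}
\item[(a)] The ideal $\fa(M;0,2)$ has format $(\mu+2,\tau+1)$ and class $\clB$.
\item[(b)] If $v_1$ has profile $(0,0)$, then $\fa(M;1,1)$ has format $(\mu+1,\tau+1)$ and class $\clH(1,1)$.
\item[(c)] If $v_1v_2=0$, then $\fa(M;2,0)$ has format $(\mu,\tau+1)$. Its class is
\begin{itemize}
\item $\clH(1,0)$ if $v_1$ and $v_2$ have profile $(0,0)$;
\item $\clH(2,0)$ if they have profiles $(1,0)$ and $(0,0)$;
\item $\clT$ if both have profile $(1,0)$ and $v_1H_1\ne v_2H_1$.
\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
The ideal $\fg$ is generated by the two entries of $B$ and the indeterminate in $C$. Let $u_1,u_2\in A_1$ be the classes of the former and $\zeta\in G_1$ the class of the latter. The algebra $G$ is exterior on $\zeta$ and the images of $u_1,u_2$; in particular, $u_1u_2\ne0$. Up to sign, $\theta$ maps $\zeta$ to $1$, it maps $u_i\zeta$ to $v_i$, and it maps $u_1u_2\zeta$ to $v_1v_2$, where $v_i=0$ for $i>j$. Thus $\theta_3=0$ in all three cases, which gives the formats and shows that $\iota$ is injective on $H_2$ and $H_3$. Since $A_1=\kk u_1+\kk u_2+\iota H_1$, one has
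\[
u_iA_1=\kk u_1u_2\oplus\iota(v_iH_1).
\]

(a): The form $\pi_3$ has pairing rank $2$, and $A_1A_1\ne0$.

(b): The space $A_2$ is spanned by $u_1u_2$, $\iota H_2$, and a lift of $u_2\zeta$, so $u_1$ has profile $(1,1)$. As $\pi_3$ has pairing rank $1$, the class is not $\clB$.

(c): One has $A_2=\kk u_1u_2\oplus\iota H_2$, so the profile of $u_i$ is that of $v_i$ plus $(1,0)$. In the first case two elements of profile $(1,0)$ have a non-zero product. In the second case the profiles $(2,0)$ and $(1,0)$ both occur. In the third case the profile $(2,0)$ occurs and $\rank A_1A_1\ge3$. Each time (\ref{class}) determines the class.
\end{proof}

\begin{ipg}\label{omega}
For $m\ge4$ the ideal $\fa(Q/(x,y,z);j,m-3)$, with $j\in\{0,1\}$ of the appropriate parity, has grade $3$ and format $(m,2)$ by Lemma \ref{count}. For $d\ge5$ let $\fb$ be such an ideal of format $(d-1,2)$ and set
\[
\Omega_d=\Ext^3_Q(Q/\fb,Q).
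\]
This is a perfect module of grade $3$ with Betti numbers $2,d,d-1,1$.

For a grade $3$ ideal of format $(4,n)$ there are linearly independent elements in $A_1$ with product zero: $e_1,e_4$ in class $\clT$ and $e_1,e_2$ in class $\clH(3,q)$. Starting from $(4,2)$, Lemma \ref{double}(c) thus yields grade $3$ ideals of format $(4,n)$ for all $n\ge2$.
\end{ipg}

We say that an ideal has \emph{trivial products} if $(A_{\ge1})^2=0$. For $n\ge1$ this means class $\clH(0,0)$.

\begin{prp}\label{golod}
There are ideals of format $(m,n)$ with trivial products
\begin{enumerate}
\item[(a)] of grade $2$ for all $m\ge3$ and $n\ge0$;
\item[(b)] of grade $3$ for all $m\ge5$ and $n\ge2$.
\end{enumerate}
\end{prp}

\begin{proof}
(a): For $n=0$ take the maximal minors of a generic $m\times(m-1)$ matrix. The generators have degree $m-1$ and the relations degree $m<2(m-1)$, so products vanish.

For $n\ge1$, induction and Lemma \ref{double}(c) give a grade $2$ ideal $\fb$ of format $(m,n)$. Let $F$ be the minimal free resolution of $Q/\fb$, adjoin a generic $m\times m$ matrix $\Phi$, and consider the complex with differentials
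\[
\partial_3,\qquad\Phi\,\partial_2,\qquad\partial_1\adj(\Phi).
\]
At a prime of $Q$ of height at most $1$ the complex $F$ splits. In suitable bases $\Phi\,\partial_2$ is then a split surjection followed by a generic $m\times(m-1)$ matrix, and $\partial_1\adj(\Phi)$ is, up to a unit, the row of its signed maximal minors. Hence the new complex is split exact in codimension at most $1$. As $\partial_3$ is unchanged, the complex is acyclic by \cite{BE73}. It minimally resolves the quotient by an ideal of grade at least $2$ that is contained in $\fb$, so the grade is $2$. With respect to the degree in $\Phi$, the space $A_1$ has degree $m-1$, while $A_2$ and $A_3$ have degree $m$. Thus products vanish.

(b): Let $\fb$ have grade $3$, format $(m,n-1)$, and $A_1A_1=0$. By Lemma \ref{large} the ideal $\fa(Q/\fb;4,0)$ has format $(m,n)$ and trivial products. For odd $m$ start with a Gorenstein ideal. For even $m\ge8$ start with $\fa(\Omega_m;7,0)$, which has format $(m,2)$ and trivial products by Lemma \ref{large}. It remains to treat the format $(6,2)$.

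Let $\fb_0$ be the Pfaffian ideal of a generic alternating $5\times5$ matrix, and set
\[
\fb=\fa(Q/\fb_0;4,0)\qquad\text{and}\qquad\fa=\fa(\Ext^3_Q(Q/\fb,Q);5,0).
\]
Give the entries of the three generic alternating matrices degree $1$ and the other indeterminates degree $0$, and use homogeneous presentations. The next table lists the degrees in \eqref{les} in homological degrees $1$; $2$; $3$, with exponents for multiplicities.
\[
\begin{array}{c|l|l|l}
&\quad G&\quad H&\quad A\\ \hline
\fb&2,3^4;\ \ 5,4^4;\ \ 7&4^5;\ \ 5^5;\ \ 7&3^4,4;\ \ 5^6;\ \ 7^2\\
\fa&4^2,5^5;\ \ 7^2,6^5;\ \ 11&6^6;\ \ 7,8^4;\ \ 11&5^5,6;\ \ 7^3,8^4;\ \ 11^2
\end{array}
\]
In both steps $B$ has quadratic entries, which gives the first column. The second column comes from the resolution of $Q/\fb_0$ and the dual of the resolution of $Q/\fb$. The third follows, as $\theta_2$ is injective on the span of the last $j$ basis vectors and $\theta_3$ vanishes for degree reasons. For $\fa$, products in $A_1A_1$ have degree at least $10$ and those in $A_1A_2$ have degree at least $12$, so they are zero.
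\end{proof}

\begin{proof}[Proof of Theorem \ref{thmG}]
Only existence remains. Set $d=m-r$. If $h=0$, $n=2$, and $d\ge5$, choose $j\in\{4,5\}$ with $j+r$ odd. Then $j+r\ge7$, and $\fa(\Omega_d;j,r)$ is as required by Lemma \ref{large}.

In every other case there is an ideal $\fb$ of grade $3-h$ and format $(d,n-1)$. For $d=3-h$, which occurs only with $r\ge3$, take $(x,y,z)$ or $(x,y)$. Otherwise take $\fb$ from (\ref{omega}) or Proposition \ref{golod}; then there are linearly independent elements $v_1,v_2$ with $v_1v_2=0$. For $r=2$ the ideal $\fa(Q/\fb;2,2)$ is as required by Lemma \ref{large}. For $r\ge3$ choose $j\in\{0,1\}$ with $j+r$ even. By Lemma \ref{count} the ideal $\fa(Q/\fb;j,r)$ has format $(m,n)$ and a form of pairing rank $r$. As $m\ge5$, it is of class $\clG(r)$.
\end{proof}

\section{Families of rings of class $\clH(p,q)$, $\clB$, and $\clT$}

We realize the numbers $a$ and $b$ from Theorem \ref{thmH} as the ranks of the two modules in a matrix factorization; see Eisenbud \cite{Ei}. The passage from such modules to ideals by Bourbaki sequences goes back to Herzog and K\"uhl \cite{HK}.

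\begin{lem}\label{mf}
Let $a,b\ge1$. Over some extension $(Q,\n)$ there are an element $f\ne0$ and square matrices $\Psi,\Psi'$ of size $a+b$ with entries in $\n$, such that $\Psi\Psi'=\Psi'\Psi=fI$, the ring $P=Q/(f)$ is a normal domain, and $\Coker\Psi$ has rank $b$ over $P$. If $a$ and $b$ are both even or both at least $3$, then $P$ can be taken factorial.
\end{lem}

\begin{proof}
Interchanging $\Psi$ and $\Psi'$ interchanges $a$ and $b$, so assume $a\ge b$. Choose an ideal $\fb$ of format $(a+1,b-1)$ as follows. If $a$ and $b$ are both even or both at least $3$, take it of grade $3$; see (\ref{setup}), (\ref{omega}), and Proposition \ref{golod}. If $b=1$, take the prime ideal of maximal minors of a generic $(a+1)\times a$ matrix. If $b=2$ and $a$ is odd, take $\fa(Q/(x,y);0,a-1)$, which agrees with $(x,y)$ in codimension $2$. In each case one has $\fb_\fp=\fp Q_\fp$ for every prime $\fp\supseteq\fb$ of height $2$.

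Let $F$ be a minimal DG algebra resolution of $Q/\fb$ and $\{e_i\}$ a basis of $F_1$. With new indeterminates $X_i$ set $\varepsilon=\sum X_ie_i$ and $f=\partial\varepsilon$. The coefficients of $f$ are coprime, so $P=Q[X]/(f)$ is a domain. Off the zero set of $\fb$, its spectrum is a vector bundle over an open subset of $\operatorname{Spec}Q$, so there it is regular with trivial class group. If $\fb$ has grade $3$, then the zero set has codimension $2$ in $\operatorname{Spec}P$, so $P$ is normal and factorial. Otherwise, the equalities $\fb_\fp=\fp Q_\fp$ show that $P$ is regular at the height one primes that contain $\fb$, so $P$ is normal.

The operator $\partial+\varepsilon$ on $F[X]$ has square $f$. Let
\[
\Psi\colon F_0\oplus F_2\to F_1\oplus F_3\qquad\text{and}\qquad\Psi'\colon F_1\oplus F_3\to F_0\oplus F_2
\]
be its components. Over the fraction field of $P$ the complex $F$ is exact. There $\Psi$ has rank at least $\rank\partial_2=a$, and the block triangular matrix $\Psi'$ has rank at least $\rank\partial_1+\rank\partial_3=b$. As $\Psi\Psi'=0$ over $P$, equalities hold. Now localize at $(\n,X)$.
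\end{proof}

\begin{prp}\label{bourbaki}
Let $n\ge1$, $0\le p\le m-1$, and $0\le q\le n$, with $p\ge1$ or $q\ge2$. If $a=m-2-q$ and $b=n+1-p$ are positive, then there is a grade $2$ ideal of format $(m,n)$ with an element of profile $(p,q)$. If, in addition, $a$ and $b$ are both even or both at least $3$, then there is also such an ideal of grade $3$.
\end{prp}

\begin{proof}
Adopt the notation from Lemma \ref{mf}. The $P$-module $N=\Coker\Psi\oplus P^p$ is maximal Cohen--Macaulay of rank $n+1$. Set $\nu=a+b$; the assumptions give $0\le n-q\le\nu$. Let $E$ be the $\nu\times n$ matrix with $1$ in the first $n-q$ diagonal positions and $0$ elsewhere. Adjoin generic matrices $Y$ of size $\nu\times n$ and $\beta$ of size $p\times n$, and set $\alpha=E+Y$. The pair $(\alpha,\beta)$ defines a map $P^n\to N$; call its cokernel $J$.

A prime of $P$ of height at most $1$ contracts to a prime of height at most $1$ in the original hypersurface ring. There $N$ is free by normality, and after a change of variables the map is given by a generic $(n+1)\times n$ matrix. Thus, in codimension at most $1$ the map is split injective, and $J$ is free of rank $1$. It follows that the map is injective, so $J$ has positive depth at primes of height at least $2$. Hence $J$ is torsion-free of rank $1$.

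A mapping cone gives a free resolution of $J$ over $Q$,
\[
0\to Q^n\xrightarrow{\left[\begin{smallmatrix}f\\-\Psi'\alpha\\-\beta\end{smallmatrix}\right]}
Q^n\oplus Q^\nu\oplus Q^p
\xrightarrow{\left[\begin{smallmatrix}\alpha&\Psi&0\\ \beta&0&f\end{smallmatrix}\right]}
Q^\nu\oplus Q^p .
\]
With $E$ viewed as a matrix over $\kk$ one gets
\[
\Tor_0(J)=\Coker E\oplus\kk^p,\quad\Tor_1(J)=\Ker E\oplus\kk^\nu\oplus\kk^p,\quad\Tor_2(J)=\kk^n .
\]
In particular, $\Tor_0(J)$ has rank $\nu-(n-q)+p=m-1$, and $\Ker E$ has rank $q$. The maps $(\xi,\eta)\mapsto(0,\Psi'\xi,\eta)$ and $(\zeta,\xi,\eta)\mapsto\zeta$ form a null-homotopy for multiplication by $f$, and they induce the action of the generator $e$ of $\Tor_1(P)$. Thus $e$ acts with rank $p$ on $\Tor_0(J)$ and with rank $q$ on $\Tor_1(J)$.

Embed $J$ as an ideal in $P$. After multiplication by a non-zero element of the maximal ideal it has height $1$. If $P$ is factorial, one can instead divide by a greatest common divisor to get height at least $2$; that ideal is proper, as $\Tor_2(J)\ne0$. Let $\fa$ be the preimage in $Q$. From $0\to J\to P\to Q/\fa\to0$ one gets $\pd Q/\fa=3$, so $\fa$ has grade $2$ or $3$, respectively. One also gets $A_3\cong\Tor_2(J)$ and an exact sequence
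\[
0\to A_2\to\Tor_1(J)\to\kk e\to A_1\to\Tor_0(J)\to0 .
\]
The connecting maps commute up to sign with the action of $e$. If $e$ were zero in $A_1$, then one would have $p=0$ and $q\le1$, contrary to the assumption. Thus $A_2\cong\Tor_1(J)$ and $A_1/\kk e\cong\Tor_0(J)$. The format of $\fa$ is therefore $(m,n)$, and the image of $e$ has profile $(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmH}]
Only existence remains. For $h=2$ take $x\fb$, where $\fb$ has grade $2$ and format $(m,n)$. This ideal has grade $1$ and the same format, so it is of class $\clH(0,0)$ by Proposition \ref{known}(a). Now let $h\le1$. Below, $\fb$ has grade $3-h$, and $\{e_i\}$ is the basis from (\ref{class}) for its Tor algebra. Ideals with trivial products come from Proposition \ref{golod}.

(a): For each listed format there is an ideal $\fb$ of format $(m-2,n-1)$: a Gorenstein ideal of grade $3$, the ideal $(x,y)$, or one from (\ref{omega}) or Proposition \ref{golod}. Apply Lemma \ref{double}(a).

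(c): By (\ref{setup}) we may assume $a,b\ge1$. Unless $(p,q)$ is one of the five pairs below, Proposition \ref{bourbaki} applies, and by (\ref{class}) the profile $(p,q)$ forces class $\clH(p,q)$. Class $\clC(3)$ is excluded because $a\ge1$.

\emph{Class $\clH(0,0)$.} The formats are $m\ge3$, $n\ge1$ for $h=1$ and $m\ge5$, $n\ge2$ for $h=0$. Proposition \ref{golod} covers them.

\emph{Class $\clH(0,1)$.} For $h=1$ the formats are $m\ge4$, $n\ge1$. For $h=0$ they are $m\ge6$, $n\ge2$, and $m=5$ with $n\ge3$ odd. If $h=0$, $n=2$, and $m\ge7$, take $\fa(\Omega_{m-1};6,1)$. Otherwise take $\fa(Q/\fb;3,1)$, where $\fb$ has format $(m-1,n-1)$ and $v_i=e_i$. Here $\fb$ can be chosen with trivial products, of class $\clG(5)$, or with four generators and of class $\clH(3,0)$ or $\clH(3,2)$. In each case Lemma \ref{large} applies.

\emph{Class $\clH(1,1)$.} For $h=1$ the formats are $m\ge4$, $n\ge1$. For $h=0$ they are $m\ge6$, $n\ge3$, and $m=5$ with $n\ge4$ even. Apply Lemma \ref{double}(b) to an ideal of format $(m-1,n-1)$. In the last case it is of class $\clT$ and we take $v_1=e_4$; otherwise take it with trivial products.

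\emph{Class $\clH(1,0)$.} The formats are $m\ge3$, $n\ge1$ for $h=1$ and $m\ge5$, $n\ge3$ for $h=0$. Apply Lemma \ref{double}(c) to an ideal of format $(m,n-1)$ with trivial products.

\emph{Class $\clH(2,0)$.} For $h=1$ the formats are $m\ge3$, $n\ge2$. For $h=0$ they are $m\ge5$, $n\ge4$, and $n=3$ with $m\ge6$ even. We have already constructed an ideal of format $(m,n-1)$ and class $\clH(1,0)$ or, in the last case, $\clH(1,2)$. Apply Lemma \ref{double}(c) with $(v_1,v_2)=(e_1,e_3)$.

(b): By Lemma \ref{double}(c), applied with $(v_1,v_2)=(e_1,e_2)$, it suffices to find an ideal of format $(m,n-1)$ and class $\clH(p,q)$ with $p\ge2$. Part (c) provides one. For $h=1$ take class $\clH(2,1)$ if $n=2$ and $\clH(2,0)$ if $n\ge3$. For $h=0$ and $m=4$ take $\clH(3,2)$ if $n=3$ and $\clH(3,0)$ if $n\ge5$. For $h=0$ and $m\ge5$ take $\clH(2,1)$ if $n=4$ and $m$ is odd, and $\clH(2,0)$ otherwise.
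\end{proof}

\begin{thebibliography}{99}

\bibitem{Av} L.~L. Avramov, \emph{A cohomological study of local rings of embedding codepth 3}, J. Pure Appl. Algebra \textbf{216} (2012), 2489--2506.

\bibitem{AKM} L.~L. Avramov, A.~R. Kustin, and M.~Miller, \emph{Poincar\'e series of modules over local rings of small embedding codepth or small linking number}, J. Algebra \textbf{118} (1988), 162--204.

\bibitem{Br} A.~E. Brown, \emph{A structure theorem for a class of grade three perfect ideals}, J. Algebra \textbf{105} (1987), 308--327.

\bibitem{BE73} D.~A. Buchsbaum and D.~Eisenbud, \emph{What makes a complex exact?}, J. Algebra \textbf{25} (1973), 259--268.

\bibitem{BE} D.~A. Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{CV} L.~W. Christensen and O.~Veliche, \emph{Local rings of embedding codepth 3. Examples}, arXiv:1209.4256.

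\bibitem{CVW1} L.~W. Christensen, O.~Veliche, and J.~Weyman, \emph{Trimming a Gorenstein ideal}, arXiv:1512.02720.

\bibitem{CVW2} L.~W. Christensen, O.~Veliche, and J.~Weyman, \emph{Linkage classes of grade 3 perfect ideals}, J. Pure Appl. Algebra \textbf{224} (2020), 106185.

\bibitem{Ei} D.~Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{FH} L.~Ferraro and A.~Hardesty, \emph{The Tor algebra of trimmings of Gorenstein ideals}, arXiv:2204.05228.

\bibitem{GNW} L.~Guerrieri, X.~Ni, and J.~Weyman, \emph{Generic models of licci ideals parametrized by Schur functors}, arXiv:2506.09598.

\bibitem{Ha} A.~Hardesty, \emph{Realizing algebra structures on free resolutions of grade 3 perfect ideals}, arXiv:2403.01016.

\bibitem{HK} J.~Herzog and M.~K\"uhl, \emph{Maximal Cohen--Macaulay modules over Gorenstein rings and Bourbaki sequences}, Commutative Algebra and Combinatorics, Adv. Stud. Pure Math. \textbf{11} (1987), 65--92.

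\bibitem{Va} K.~VandeBogert, \emph{Resolution and Tor algebra structures of grade 3 ideals defining compressed rings}, arXiv:2004.06691.

\bibitem{We} J.~Weyman, \emph{On the structure of free resolutions of length 3}, J. Algebra \textbf{126} (1989), 1--33.

\end{thebibliography}

\end{document}
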